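\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{eucal}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{recollection}[thm]{Recollection}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CSMMC}{\mathsf{CombSMMC}}
\newcommand{\PrSM}{\mathcal{P}\mathsf{r}\mathcal{SM}}
\newcommand{\Cat}{\mathcal{C}\mathsf{at}_{\infty}}
\newcommand{\SMCat}{\mathcal{SMC}\mathsf{at}_{\infty}}
\newcommand{\SMCAT}{\mathcal{SM}\widehat{\mathcal{C}\mathsf{at}}_{\infty}}
\newcommand{\Fin}{\mathsf{Fin}_{\ast}}
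\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\weq}{\mathrm{weq}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Multiplicative homotopy theories: a short proof]
{A short proof of the equivalence of two approaches to multiplicative
homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arakawa's theorem says that inverting the Quillen equivalences between
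combinatorial symmetric monoidal model categories yields the
$\infty$-category of presentably symmetric monoidal $\infty$-categories.
We give a short proof, by solving one extension problem for diagrams
indexed by finite posets.

The proof also shows that this localization is stable under base change,
and that Hovey's unit axiom is enough.
\end{abstract}

\maketitle

Rectification theorems come in two strengths. The weaker kind says that
each homotopy coherent object has a strict model. The stronger kind
recovers the whole $\infty$-category of coherent objects from the ordinary
category of strict models. For presentable $\infty$-categories and
combinatorial model categories, the weaker statement is in \cite{HTT}. The
stronger one is due to Pavlov \cite{Pav25}, who built on Dugger's
presentation theorem \cite{Dug01}. In the symmetric monoidal setting,
Nikolaus and Sagave proved the weaker statement \cite{NS17}. The stronger
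one was conjectured by Pavlov and is the main theorem of Arakawa's paper
\cite{Ara26}. We give a direct proof of it.

\begin{thmA}[Theorem \ref{thm:main}]
Consider the category of combinatorial symmetric monoidal model categories
and symmetric monoidal left Quillen functors. Passing to underlying
$\infty$-categories identifies its localization at the Quillen
equivalences with the $\infty$-category $\PrSM$ of presentably symmetric
monoidal $\infty$-categories.

This functor remains a localization after any base change. In particular,
the subcategory of Quillen equivalences localizes to the maximal sub
$\infty$-groupoid of $\PrSM$.
\end{thmA}

Arakawa follows Pavlov's strategy and compares the two sides through a
chain of intermediate homotopy theories. We show instead that the
$\infty$-category of models of any string $\cC_0\to\dots\to\cC_n$ in
$\PrSM$ is weakly contractible. Weak contractibility is tested on finite
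posets, so we meet only finitely many model categories at a time.
Generators and resolutions can then be chosen one after another, and no
inverse functor has to be constructed. The table shows what takes the
place of each ingredient of \cite{Ara26}. None of the results in its
middle column is used here.

\begin{center}
\footnotesize
\begin{tabular}{|p{2.5cm}|p{4.6cm}|p{4.1cm}|}
\hline
Task & In \cite{Ara26} & Here\\
\hline
Pass to ordinary categories &
The Barwick--Kan model structure \cite{BK12}, the theory of monoidal
relative categories \cite{Ara25}, and base change for their localizations &
One Grothendieck construction (Lemma \ref{lem:deloc})\\[1mm]
Control size &
Multiplicative Gabriel--Ulmer duality and strongly $\kappa$-combinatorial
model categories \cite{Low16}, for all $\kappa$ at once &
Closing a set of objects under a few operations
(Lemma \ref{lem:small})\\[1mm]
Treat non-simplicial models &
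The homotopy theory of cubical and symmetric cubical sets &
A cosimplicial resolution of the unit and Smith's theorem
(Subsection \ref{subsec:presheaves})\\[1mm]
Treat non-cofibrant units &
Muro's theorem \cite{Mur15} &
No reduction is needed\\
\hline
\end{tabular}
\end{center}

Avoiding symmetric cubical sets has a second benefit: one step in their
treatment in \cite{Ara26} does not appear to hold as stated
(Remark \ref{rem:cubes}).

Several of our ideas come from earlier work. The localization criterion
rests on a theorem of Mazel-Gee \cite{MG19}, which is also used in
\cite[Appendix C]{Ara26}; its fiberwise form is Hinich's key lemma
\cite{Hin24}. Lemma \ref{lem:deloc} is a form of the monoidal
delocalization theorem of \cite{Ara25}, with a shorter proof. Both proofs
use a monoidal Grothendieck construction, for which see also
\cite{MV20,Ram22}. The idea of a model for spaces that maps to every
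symmetric monoidal model category is taken from \cite{Isa11,Ara26}. Our
version of it combines Dugger's use of cosimplicial resolutions with the
finite sets, injections, and positive cofibrations of \cite{SS12,NS17}.
Its weak equivalences are defined as in the theory of test categories
\cite{Cis06}.

\subsection*{Organization of the paper}

Section \ref{sec:def} fixes definitions and recalls standard results.
Section \ref{sec:main} states the theorem and splits its proof into three
propositions, which are proved in Sections \ref{sec:criterion},
\ref{sec:generators}, and \ref{sec:extension}. Section \ref{sec:var}
records some variations.

\subsection*{Notation and convention}

\begin{itemize}
\item We use three universes (small, large, very large), and we treat
essentially small $\infty$-categories as small. Fibers and pullbacks of
$\infty$-categories are taken in the homotopy invariant sense.
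\item $\SMCat$ and $\SMCAT$ are the $\infty$-categories of small and of
large symmetric monoidal $\infty$-categories. Symmetric monoidal functors
are strong, and those in $\PrSM$ preserve small colimits.
\item An $\infty$-category is \textbf{ordinary} if it is equivalent to a
category. The ordinary objects of $\SMCAT$ span the usual $(2,1)$-category
of symmetric monoidal categories. Thus diagrams with ordinary values are
pseudofunctors, and their maps are pseudonatural transformations.
\item If $X$ is a diagram indexed by a poset, its transition maps are
written $X_{pp'}\colon X_p\to X_{p'}$.
\item A functor is a \textbf{localization} if it is universal among
functors inverting the morphisms that it inverts. A functor with a fully
faithful right adjoint is an example.
\item $\PSh(B)$ is the $\infty$-category of presheaves of spaces on $B$.
For ordinary $B$, we write $\iota\colon\hB\to\PSh(B)$ for the inclusion of
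the presheaves of sets, and we regard $B$ as a subcategory of $\hB$.
\item A functor $\phi\colon B\to\cC$, with $B$ small and $\cC$
presentable, has a colimit-preserving extension
$\phi_!\colon\PSh(B)\to\cC$. We call $\phi$ \textbf{dense} if the right
adjoint of $\phi_!$ is fully faithful. A localization followed by a dense
functor is dense. Every presentable $\infty$-category has a small dense
full subcategory, and any larger small full subcategory is again dense.
\end{itemize}

\section{Monoidal model categories and their localizations}\label{sec:def}

\begin{defn}\label{def:smmc}
A \textbf{symmetric monoidal model category} is a closed symmetric
monoidal category with a model structure that satisfies the
pushout-product axiom and \textbf{Muro's unit axiom}: for some cofibrant
replacement $q\colon\widetilde\one\to\one$ of the unit, $X\otimes q$ is a
weak equivalence for all $X$. (\textbf{Hovey's unit axiom} asks this only
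for cofibrant $X$.)

A \textbf{symmetric monoidal left Quillen functor} is a symmetric monoidal
functor that is left Quillen and sends $q$ to a weak equivalence
\cite[Definition 4.2.16]{Hov99}. These are the morphisms of the ordinary
category $\CSMMC$ of combinatorial symmetric monoidal model categories.
\end{defn}

\begin{recollection}\label{rec:univ}
We use two universal properties.
\begin{enumerate}
\item Let $W$ be a class of morphisms in a symmetric monoidal
$\infty$-category $\cA$ that is stable under tensoring with objects. Then
$\cA\to\cA[W^{-1}]$ refines to a symmetric monoidal functor, which is
universal among the symmetric monoidal functors inverting $W$
\cite[Proposition 4.1.7.4]{HA}. Hence any symmetric monoidal functor whose
underlying functor is a localization has this universal property.
\item For $B\in\SMCat$, Day convolution makes $\PSh(B)$ an object of
$\PrSM$, and restriction gives
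$\Map_{\PrSM}(\PSh(B),\cC)\simeq\Map_{\SMCAT}(B,\cC)$
\cite[Proposition 4.8.1.10, Corollary 4.8.1.12]{HA}. For ordinary $B$, the
category $\hB$ has the same property for ordinary $\cC$ \cite{IK86}.
\end{enumerate}
Both properties carry over to diagrams, with the constructions applied
objectwise. Indeed, a space of natural transformations $X\to Y$ is a limit
of the mapping spaces $\Map(X_p,Y_{p'})$ over the arrows $p\to p'$.
\end{recollection}

\begin{defn}
For $\bM\in\CSMMC$, let $\bM^\flat\subset\bM$ be the full subcategory of
objects that are cofibrant or isomorphic to $\one$. Its objects and its
weak equivalences are stable under tensor products, by Ken Brown's lemma
and Hovey's unit axiom. We write $\bM_\infty$ for its symmetric monoidal
localization at the weak equivalences. This defines a functor
\[
(-)_\infty\colon\CSMMC\to\PrSM .
\]
\end{defn}

Cofibrant replacement identifies $\bM_\infty$ with $\bM[\weq^{-1}]$, and
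we write $\gamma\colon\bM\to\bM_\infty$ for the localization functor. The
following facts are standard \cite[Section 1.3.4]{HA}. The
$\infty$-category $\bM_\infty$ is presentable, and its colimits are
computed by homotopy colimits. A left Quillen functor induces a
colimit-preserving functor, which is an equivalence exactly when the
former is a Quillen equivalence. By Recollection \ref{rec:univ}, we may
also apply $(-)_\infty$ to pseudofunctors and pseudonatural
transformations.

\begin{rem}
The condition that morphisms send $q$ to a weak equivalence is tacit in
\cite{Ara26}. It says exactly that $\bM^\flat\to\bN^\flat$ preserves weak
equivalences, which the definition of $(-)_\infty$ requires.
\end{rem}

\begin{recollection}[Smith's theorem]\label{rec:smith}
Let $I$ be a small set of morphisms in a locally presentable category. Let
$W$ be an accessible, accessibly embedded full subcategory of the arrow
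category, with the two out of three property. Suppose that $W$ contains
the maps with the right lifting property for $I$, and that the
$I$-cofibrations in $W$ are stable under pushout and transfinite
composition. Then there is a combinatorial model structure with weak
equivalences $W$ and generating cofibrations $I$
\cite[Proposition 2.2]{Bar10}.

If the maps in $I$ have cofibrant domains, then this model structure is
\textbf{tractable}: the generating trivial cofibrations can also be chosen
to have cofibrant domains \cite[Corollaries 2.7 and 2.8]{Bar10}.
\end{recollection}

\section{Main result}\label{sec:main}

\begin{thm}\label{thm:main}
The functor $(-)_\infty\colon\CSMMC\to\PrSM$ is a localization, and so is
each of its base changes.
\end{thm}

The morphisms inverted by $(-)_\infty$ are the Quillen equivalences. So
the base change along $\PrSM^\simeq\to\PrSM$ gives the last assertion of
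Theorem A. Our proof is organized around the following notion.

\begin{defn}
Let $F\colon\cA\to\cB$ be a functor of $\infty$-categories. For a diagram
$\cC\colon P\to\cB$, let $\Lift(\cC)$ be the fiber of
$\Fun(P,\cA)\to\Fun(P,\cB)$ over $\cC$. Its objects are pairs $(\bM,e)$ of
a diagram $\bM\colon P\to\cA$ and an equivalence $e\colon F\bM\to\cC$.

An \textbf{extension problem} for $F$ consists of a finite poset $P$, a
downward closed subset $P_0\subset P$, a diagram $\cC\colon P\to\cB$, and
an object $(\bM,e)\in\Lift(\cC|P_0)$. A \textbf{solution} is an object
$(\bQ,h)\in\Lift(\cC)$ together with a morphism $(\bQ,h)|P_0\to(\bM,e)$ in
$\Lift(\cC|P_0)$.
\end{defn}

\begin{prop}\label{prop:criterion}
If every extension problem for $F$ has a solution, then every base change
of $F$ is a localization.
\end{prop}

To solve an extension problem for $(-)_\infty$, we first put its data into
a single diagram.

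\begin{construction}\label{con:E}
Let $(P,P_0,\cC,\bM,e)$ be an extension problem for $(-)_\infty$, and let
$i\colon P_0\to P$ be the inclusion. Since $P_0$ is downward closed, the
right Kan extension $i_*$ extends a diagram by terminal objects. In
$\Fun(P,\SMCAT)$, use the map
$\bM^\flat\to\bM_\infty\xrightarrow{e}i^*\cC$ to form
\[
\lambda\colon\cE=\cC\times_{i_*i^*\cC}i_*\bM^\flat\longrightarrow\cC .
\]
Over $P_0$, the map $\lambda$ is $\bM^\flat\to i^*\cC$. For $p\notin P_0$,
the functor $\lambda_p$ is an equivalence.
\end{construction}

\begin{prop}\label{prop:generators}
In the situation of Construction \ref{con:E}, there are a diagram
$D\colon P\to\SMCat$ with ordinary values and a map $D\to\cE$ such that
each composite $D_p\to\cE_p\to\cC_p$ is dense.
\end{prop}

Taking presheaves on an enlargement of $D$, we will then prove:

\begin{prop}\label{prop:extension}
Every extension problem for $(-)_\infty$ has a solution.
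\end{prop}

Theorem \ref{thm:main} is the conjunction of Propositions
\ref{prop:criterion} and \ref{prop:extension}.

\section{Proof of Proposition \ref{prop:criterion}}\label{sec:criterion}

We use the following consequence of Mazel-Gee's theorem on the Rezk nerve
\cite[Theorem 3.8]{MG19}. A functor $F\colon\cA\to\cB$ is a localization
if, for each $n\geq0$, the projection
\begin{equation}\label{eq:rezk}
\Fun([n],\cA)\times_{\Fun([n],\cB)}\Fun([n],\cB)^\simeq
\longrightarrow\Fun([n],\cB)^\simeq
\end{equation}
is a weak homotopy equivalence.

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Base change does not alter the $\infty$-categories of lifts, so it
preserves the hypothesis. It is therefore enough to treat $F$ itself. The
target of \eqref{eq:rezk} is an $\infty$-groupoid. By Quillen's Theorem A,
it suffices to show that the fiber $\Lift(\sigma)$ over each
$\sigma\colon[n]\to\cB$ is weakly contractible.

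Let $K$ be a finite poset and let $x\colon K\to\Lift(\sigma)$ be a
functor. Put $P=K^\triangleright\times[n]$ and $P_0=K\times[n]$, and let
$\cC$ be the projection $P\to[n]$ followed by $\sigma$. Then
\[
\Lift(\cC)\simeq\Fun(K^\triangleright,\Lift(\sigma)),\qquad
\Lift(\cC|P_0)\simeq\Fun(K,\Lift(\sigma)).
\]
So $x$ defines an extension problem. A solution gives a functor
$\bar x\colon K^\triangleright\to\Lift(\sigma)$ and a natural
transformation $\bar x|K\to x$. Hence $x$ is null-homotopic on
classifying spaces.

Taking $K=\emptyset$ shows that $\Lift(\sigma)$ is nonempty. By simplicial
approximation, every map from a sphere to its classifying space is
represented by a map $\mathrm{sd}^r\partial\Delta^m\to\Lift(\sigma)$ with
$r\geq1$. The source is the nerve of a finite poset, so every such map is
null-homotopic.
\end{proof}

\section{Proof of Proposition \ref{prop:generators}}\label{sec:generators}

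We first make the diagram $\cE$ small, and then make it ordinary.

\begin{lem}\label{lem:small}
In the situation of Construction \ref{con:E}, every small set $S$ of
objects of $\cE_p$ lies in a small full symmetric monoidal subcategory
$A\subset\cE_p$ such that $\lambda_p|A$ is dense.
\end{lem}

\begin{proof}
As $\lambda_p$ is essentially surjective, we may enlarge $S$ so that its
image spans a dense full subcategory of $\cC_p$. If $p\notin P_0$, it is
now enough to close $S$ under finite tensor products.

Let $p\in P_0$, and fix functorial factorizations in $\bM_p$. In countably
many steps, close $S\cup\{\one\}$ under tensor products, finite limits,
finite colimits, and these factorizations. The result is a small full
subcategory $\bN\subset\bM_p$, which is a finitely bicomplete model
category.

By \cite[Section 4]{DK80}, the space of maps from $X$ to $Y$ in the
localization of such a model category is computed by
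$\diag\operatorname{Hom}(X^\bullet,Y_\bullet)$, for any cosimplicial
resolution of $X$ and simplicial resolution of $Y$. Resolutions in $\bN$
are resolutions in $\bM_p$, so $\bN[\weq^{-1}]\to\bM_p[\weq^{-1}]$ is
fully faithful. (The same observation is used in
\cite[Subsection 4.2]{Ara26}.) Set $A=\bN\cap\bM_p^\flat$. Cofibrant
replacement gives $A[\weq^{-1}]\simeq\bN[\weq^{-1}]$. Thus $\lambda_p|A$
is a localization followed by the inclusion of a dense full subcategory.
\end{proof}

\begin{lem}\label{lem:deloc}
Let $P$ be a small poset. For every $A\colon P\to\SMCat$, there are a
diagram $D\colon P\to\SMCat$ with ordinary values and a map $D\to A$ that
is objectwise a localization.
\end{lem}

\begin{proof}
We first write $A$ as a colimit of diagrams with ordinary values. View
symmetric monoidal $\infty$-categories as commutative monoids in complete
Segal spaces. This exhibits $\Fun(P,\SMCat)$ as a reflective subcategory
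of the $\infty$-category of functors from $P\times\Fin\times\Del^{\op}$ to
spaces, via
\[
A\longmapsto\bigl((p,\langle k\rangle,[n])\mapsto\Map([n],A_p)^k\bigr).
\]
So $A$ is a small colimit of reflections of corepresentable functors. Let
$C$ be the disjoint union of $k$ copies of $[n]$. By the displayed
formula, the reflection associated with $(p,\langle k\rangle,[n])$ takes
the following values. At $p'\geq p$, it is the free symmetric monoidal
$\infty$-category $\coprod_{r\geq0}(C^r)_{h\Sigma_r}$ on $C$. Elsewhere,
it is trivial. These values are ordinary, because $(C^r)_{h\Sigma_r}$ is
the Grothendieck construction of a group action on a category.

Every simplicial set receives a cofinal map from a category
\cite[Proposition 4.2.3.14]{HTT}. Thus $A=\colim E_0$ for some
$E_0\colon J_0\to\Fun(P,\SMCat)$, where $J_0$ is a small category and each
$E_0(j)$ has ordinary values. Let $J$ be obtained from $J_0$ by freely
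adjoining finite coproducts, and let $E$ be the left Kan extension of
$E_0$ to $J$. Then $A=\colim E$, and
$E(j_1\amalg\dots\amalg j_r)=\coprod_sE_0(j_s)$. Finite coproducts in
$\SMCat$ are products \cite[Proposition 3.2.4.7]{HA}, so each $E(j)$ still
has ordinary values.

Next we recall that unstraightening over $J$ lifts to a functor
\[
\textstyle\int\colon\Fun(J,\SMCat)\to\SMCat .
\]
By \cite[Theorem 2.4.3.18]{HA}, a functor $J\to\SMCat$ is the same as an
algebra in $\Cat$ over the cocartesian $\infty$-operad $J^\amalg$. Such an
algebra unstraightens to a cocartesian fibration of $\infty$-operads with
target $J^\amalg$ \cite[Section 2.4.2]{HA}. Since $J$ has finite
coproducts, $J^\amalg\to\Fin$ is a cocartesian fibration too, and the
composite is the required symmetric monoidal $\infty$-category. The
constant diagram at $X$ is sent to $J^\amalg\times_{\Fin}X^\otimes$,
naturally in $X$.

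Put $D_p=\int E(-)_p$. It is ordinary, because $J$ and the fibers $E(j)_p$
are. The colimit cone gives symmetric monoidal functors
\[
D_p\to J\times A_p\to A_p,
\]
natural in $p$. As $J$ has finite coproducts, it is sifted. Hence $A_p$ is
also the colimit of $E(-)_p$ in $\Cat$ \cite[Corollary 3.2.3.2]{HA}. This
means that $D_p\to A_p$ is the localization at the cocartesian morphisms
\cite[Corollary 3.3.4.3]{HTT}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generators}]
By induction over the finite poset $P$, choose $A_p\subset\cE_p$ as in
Lemma \ref{lem:small}, containing the images of all $A_r$ with $r<p$. The
$A_p$ form a subdiagram of $\cE$. Apply Lemma \ref{lem:deloc} to it.
\end{proof}

\section{Proof of Proposition \ref{prop:extension}}\label{sec:extension}

A cosimplicial resolution $R^\bullet\to\one$ in $\bM$ gives a left Quillen
functor from simplicial sets to $\bM$, but in general not a symmetric
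monoidal one. We repair this by enlarging $\Del$ so that it has an object
for each tensor product $R^{n_1}\otimes\dots\otimes R^{n_k}$. The
resolutions in a diagram of model categories need not be compatible, so we
allow several of them at once and tell them apart by colors.

\subsection{Symmetric multisimplicial presheaves}\label{subsec:presheaves}

\begin{defn}
Let $U$ be a finite set, whose elements we call \textbf{colors}. The
objects of the category $\Theta_U$ are the finite sequences
$(u_i,[n_i])_{1\leq i\leq k}$ with $k\geq0$, $u_i\in U$, and
$[n_i]\in\Del$. A morphism
\[
(u_i,[n_i])_{1\leq i\leq k}\longrightarrow(v_j,[m_j])_{1\leq j\leq l}
\]
consists of an injection $f\colon\{1,\dots,l\}\to\{1,\dots,k\}$ with
$u_{f(j)}=v_j$, and of maps $[n_{f(j)}]\to[m_j]$ in $\Del$. Concatenation
makes $\Theta_U$ symmetric monoidal. Its unit, the empty sequence, is a
terminal object.
\end{defn}

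We write $\Theta$ when there is one color. Sorting by color identifies
$\Theta_U$ with $\prod_U\Theta$, which is the $U$-fold coproduct of
$\Theta$ in $\SMCat$. A cosimplicial object $R^\bullet\to\one$ over the
unit of a symmetric monoidal category defines a symmetric monoidal functor
out of $\Theta$, by
\begin{equation}\label{eq:R}
([n_1],\dots,[n_k])\longmapsto R^{n_1}\otimes\dots\otimes R^{n_k}.
\end{equation}
On morphisms, the factors outside the image of $f$ are mapped to $\one$.

\begin{notation}\label{not:B}
For the rest of this subsection, we fix a small symmetric monoidal
category $D$ and a nonempty finite set $U$, and we put
$B=D\times\Theta_U$. We also fix $\cC\in\PrSM$ and a symmetric monoidal
functor $\phi\colon B\to\cC$ such that $\phi|D$ is dense and
$\phi|\Theta_U$ inverts all morphisms.
\end{notation}

The projection $\rho\colon B\to D$ is left adjoint to the inclusion, and
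$\phi$ inverts the unit of this adjunction. So
$\phi\simeq(\phi|D)\circ\rho$, and $\phi$ is dense. Let
\begin{equation}\label{eq:H}
H=\phi_!\iota\colon\hB\to\cC,\qquad H(X)=\colim_{b\to X}\phi(b),
\end{equation}
be the left Kan extension of $\phi$ to $\hB$. The functor $\iota$
preserves coproducts, filtered colimits, and pushouts along monomorphisms,
because the inclusion of sets into spaces does. Hence so does $H$.

\begin{construction}\label{con:I}
For $d\in D$ and a \emph{nonempty} sequence of colors
$\mathbf u=(u_1,\dots,u_k)$, define
\[
c=c_{d,\mathbf u}\colon\Del^k\to B,\qquad
([n_1],\dots,[n_k])\mapsto\bigl(d,(u_i,[n_i])_i\bigr).
\]
It induces an adjunction $\widehat c\dashv c^*$ between $k$-fold
multisimplicial sets and $\hB$. Let $I$ be the set of the images
\[
\widehat c\,\bigl(\partial\Delta[n_1,\dots,n_k]\to
\Delta[n_1,\dots,n_k]\bigr)
\]
of the boundary inclusions, for all $d$, $\mathbf u$, and
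$n_1,\dots,n_k$. The \textbf{cofibrations} of $\hB$ are the
$I$-cofibrations, and the \textbf{weak equivalences} are the maps inverted
by $H$. We write $\hB^\natural\subset\hB$ for the full subcategory of
objects that are cofibrant or representable.
\end{construction}

The set $I$ has three elementary properties.
\begin{enumerate}
\item[(a)] Its elements are monomorphisms. Indeed,
\[
(\widehat c\,S)\bigl(d',(v_j,[m_j])_j\bigr)
=D(d',d)\times\coprod_fS_{m_{f(1)},\dots,m_{f(k)}},
\]
where $f$ runs over the injections with $v_{f(i)}=u_i$. This formula holds
for representable $S$, and both sides preserve colimits in $S$.
\item[(b)] Its elements are the maps
$d\otimes(\ell_1\mathbin\square\cdots\mathbin\square\ell_k)$, where
$\square$ is the pushout-product and $\ell_i$ is the $n_i$th latching map
of the cosimplicial object $(u_i,[\bullet])$ of $\hB$. So, up to
isomorphism, $I$ is stable under pushout-products and under tensoring with
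objects of $D$.
\item[(c)] Each element has a representable codomain. Its domain is a
finite cell complex on elements of $I$ of smaller dimension
$n_1+\dots+n_k$, by the skeletal filtration of
$\partial\Delta[n_1,\dots,n_k]$.
\end{enumerate}

Call a functor from $\hB$ to an $\infty$-category \textbf{cellular} if it
preserves the initial object, pushouts of cofibrant objects along
cofibrations, and transfinite composites of cofibrations between cofibrant
objects. By (a), the functors $\iota$ and $H$ are cellular.

\begin{lem}\label{lem:cell}
A natural transformation between cellular functors that is an equivalence
on $B$ is an equivalence on $\hB^\natural$.
\end{lem}

\begin{proof}
By (c) and induction on dimension, it is an equivalence on the domains and
codomains of the maps in $I$. It is therefore an equivalence on all
$I$-cell complexes, and on their retracts.
\end{proof}

\begin{lem}\label{lem:model}
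Construction \ref{con:I} defines a left proper, tractable model structure
on $\hB$, and $H$ induces an equivalence
$\overline H\colon\hB[\weq^{-1}]\to\cC$.
\end{lem}

\begin{proof}
We apply Smith's theorem. As $H$ preserves filtered colimits, the weak
equivalences are accessible and accessibly embedded
\cite[Proposition 5.4.6.6]{HTT}. As $H$ also preserves pushouts along
monomorphisms, (a) shows that trivial cofibrations are stable under
pushout and transfinite composition. The same fact gives left properness,
and (c) gives tractability. It remains to show that a map $X\to Y$ with
the right lifting property for $I$ is a weak equivalence.

Let $\mathcal I$ be the category of nonempty sequences of colors and
color-preserving injections. We claim that
\[
\delta\colon\mathcal I\times\Del^{\op}\to\Theta_U^{\op},\qquad
(\mathbf u,[n])\mapsto(u_i,[n])_i,
\]
is cofinal. By \cite[Theorem 4.1.3.1]{HTT}, we must check for each
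$\theta=(v_j,[m_j])_j$ that the functor
\[
(\mathbf u,[n])\mapsto\Theta_U(\delta(\mathbf u,[n]),\theta)
=\Inj(\mathbf v,\mathbf u)\times\prod_j(\Delta^{m_j})_n
\]
has a contractible colimit in spaces. Here $\Inj$ denotes the set of
color-preserving injections. A product of simplices is contractible, so
this colimit is that of $\Inj(\mathbf v,-)$ over $\mathcal I$. If
$\mathbf v$ is nonempty, this functor is corepresentable, so its colimit
is contractible. If $\mathbf v$ is empty, the colimit is the classifying
space of $\mathcal I$. For any color $w$, the natural maps
$\mathbf u\to(\mathbf u,w)\leftarrow(w)$ contract it. This proves the
claim.

Consequently, the left Kan extension of $\iota X$ along $\rho$ is the
presheaf
\[
d\longmapsto\colim_{\Theta_U^{\op}}X(d,-)\simeq
\colim_{\mathbf u\in\mathcal I}\,
\bigl|\diag c_{d,\mathbf u}^*X\bigr| .
\]
Each map $c^*X\to c^*Y$ has the right lifting property for boundary
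inclusions, hence for all monomorphisms. It therefore has a section, which
is a homotopy inverse with respect to the interval $\Delta[1,0,\dots,0]$.
So its diagonal is a homotopy equivalence. Thus left Kan extension along
$\rho$ inverts $\iota X\to\iota Y$. Since $\phi$ factors through $\rho$,
so does $\phi_!$. The model structure therefore exists.

The functor $\overline H$ is conservative, because every morphism of its
source is equivalent to the image of a morphism of $\hB$. It preserves
small colimits, because $H$ preserves coproducts and pushouts along
cofibrations. Let $\Gamma=(\gamma|B)_!\colon\PSh(B)\to\hB[\weq^{-1}]$.
Then $\overline H\Gamma\simeq\phi_!$, so $\Gamma$ inverts every map that
the localization $\phi_!$ inverts. Hence $\Gamma\simeq s\phi_!$ for a
functor $s$ with $\overline Hs\simeq\id$. By \eqref{eq:H}, the natural map
\[
\Gamma\iota X=\colim_{b\to X}\gamma(b)\longrightarrow\gamma(X)
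\]
is inverted by $\overline H$, so it is an equivalence. Therefore
$s\overline H\gamma\simeq s\phi_!\iota\simeq\gamma$, which gives
$s\overline H\simeq\id$.
\end{proof}

\begin{lem}\label{lem:monoidal}
Day convolution makes $\hB$ an object of $\CSMMC$. The objects and the
weak equivalences of $\hB^\natural$ are stable under tensor products.
\end{lem}

\begin{proof}
By (b), pushout-products of cofibrations are cofibrations. By (c), every
representable is cofibrant or lies in $D$. So tensoring with an object of
$\hB^\natural$ preserves cofibrations, and $\hB^\natural$ is stable under
tensor products.

The left adjoint $\pi_0\colon\PSh(B)\to\hB$ of $\iota$ is symmetric
monoidal, by Recollection \ref{rec:univ}(2). The unit of this adjunction
gives a natural map
\[
\mu_{X,Y}\colon\iota X\otimes\iota Y\to\iota(X\otimes Y),
\]
which is an equivalence exactly when its source is a presheaf of sets.
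This holds when $X$ and $Y$ are representable. If one variable is fixed in
$\hB^\natural$, both sides are cellular in the other. Applying Lemma
\ref{lem:cell} twice, we see that $\mu$ is an equivalence on
$\hB^\natural\times\hB^\natural$. There we obtain
$H(X\otimes Y)\simeq HX\otimes HY$, so the weak equivalences of
$\hB^\natural$ are stable under tensor products.

Let $i\colon X\to X'$ be in $I$, and let $j$ be a generating trivial
cofibration with cofibrant domain. We have shown that $X\otimes j$ and
$X'\otimes j$ are trivial cofibrations. By two out of three, so is
$i\mathbin\square j$. This proves the pushout-product axiom.

For Muro's axiom, choose a color $w$ and let $t=(w,[0])$, viewed in $B$.
The map $q\colon t\to\one$ is a cofibrant replacement. Let
$B'=D\times(\Theta_U)_{/t}$; an object of $B'$ is an object of $B$ with a
marked entry of color $w$. The functor $-\otimes t\colon B\to B$ is the
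composite of a functor $B\to B'$, which appends $t$ and marks it, with the
discrete fibration $B'\to B$. The first of these has a left adjoint, which
deletes the marked entry. Computing the left Kan extension in these two
steps gives, for every $Z\in\PSh(B)$,
\[
(Z\otimes t)(d,\theta)\simeq\coprod_iZ(d,\theta\smallsetminus i),
\]
where $i$ runs over the entries of $\theta$ of color $w$. Thus $\mu_{X,t}$
is an equivalence for \emph{every} $X\in\hB$, as is $\mu_{X,\one}$. Hence
$H(X\otimes q)\simeq HX\otimes Hq$ is an equivalence.
\end{proof}

\begin{lem}\label{lem:quillen}
Let $\bM\in\CSMMC$, and let $G\colon\hB\to\bM$ be a colimit-preserving
symmetric monoidal functor that sends $I$ to cofibrations. Suppose that
there are a colimit-preserving functor $g\colon\cC\to\bM_\infty$ and an
equivalence of functors $g\phi\simeq\gamma G|B$. Then $G$ is a morphism of
$\CSMMC$, and it preserves the weak equivalences of $\hB^\natural$.
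\end{lem}

\begin{proof}
The functor $G$ is a left adjoint and preserves cofibrations, so
$\gamma G$ is cellular. Since $gH$ is the left Kan extension of $g\phi$,
the given equivalence extends to a map $gH\to\gamma G$. By Lemma
\ref{lem:cell}, this is an equivalence on $\hB^\natural$. So $G$ preserves
the weak equivalences of $\hB^\natural$. These include $q$ and a set of
generating trivial cofibrations.
\end{proof}

\begin{rem}\label{rem:cubes}
In \cite[Subsection 5.1]{Ara26}, the role of $\Theta$ is played by the
category of cubes with faces, degeneracies, and permutations. The model
structure there is transferred from cubical sets, using the claim that the
underlying cubical set of each symmetric cube $\square^n_\Sigma$ is weakly
contractible. With the definitions given there, we find that this fails
for $n=2$. The nondegenerate cubes are four vertices, four edges, and two
squares (the identity and the transposition). The squares have the same
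boundary, so they form a $2$-sphere. Nothing in our proof depends on this
remark.
\end{rem}

\subsection{Proof of Proposition \ref{prop:extension}}

Presheaf categories are only pseudofunctorial, so we need the following
standard strictification. It concerns diagrams of symmetric monoidal
categories.

\begin{lem}\label{lem:strict}
Let $P_0$ be a downward closed subset of a finite poset $P$. Let $\bQ$ be
a pseudofunctor on $P$, let $\bM$ be a strict functor on $P_0$, and let
$G\colon\bQ|P_0\to\bM$ be pseudonatural. There are a strict functor $\bQ'$
and a pseudonatural equivalence $\epsilon\colon\bQ'\to\bQ$ such that
$G\circ(\epsilon|P_0)$ is isomorphic to a strictly natural transformation
$G'$.
\end{lem}

\begin{proof}
The objects of $\bQ'_p$ are the pairs $(r,X)$ with $r\leq p$ and
$X\in\bQ_r$. Put $\epsilon_p(r,X)=\bQ_{rp}X$, and define the morphisms of
$\bQ'_p$ so that $\epsilon_p$ is fully faithful. Then $\epsilon_p$ is an
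equivalence, and we transport the symmetric monoidal structure along it.
On objects, set
\[
\bQ'_{pp'}(r,X)=(r,X),\qquad G'_p(r,X)=\bM_{rp}G_rX .
\]
The constraints of $\bQ$ and $G$ give isomorphisms
\[
\epsilon_{p'}\bQ'_{pp'}(r,X)\cong\bQ_{pp'}\epsilon_p(r,X),\qquad
G'_p(r,X)\cong G_p\epsilon_p(r,X).
\]
There is a unique way to make $\bQ'_{pp'}$ and $G'_p$ into symmetric
monoidal functors for which these isomorphisms are natural and monoidal.
The equations expressing strict functoriality and naturality hold on
objects. The isomorphisms above are compatible with composition and
identities, by the coherence axioms for $\bQ$ and $G$. By uniqueness, the
equations therefore hold as equations of symmetric monoidal functors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extension}]
Let $(P,P_0,\cC,\bM,e)$ be an extension problem. Take
$\lambda\colon\cE\to\cC$ from Construction \ref{con:E} and $D\to\cE$ from
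Proposition \ref{prop:generators}.

\emph{Step 1: Adjoining resolutions.}
For each $u\in P$ we choose a symmetric monoidal functor $\Theta\to\cE_u$.
If $u\in P_0$, choose a Reedy cofibrant replacement $R_u^\bullet\to\one$
of the constant cosimplicial object in $\bM_u$, and use \eqref{eq:R}. If
$u\notin P_0$, use the constant functor at the unit. In both cases, the
composite $\Theta\to\cC_u$ inverts all morphisms.

Let $F_u\colon\SMCAT\to\Fun(P,\SMCAT)$ be left adjoint to evaluation at
$u$. Our choices define a map of diagrams
\[
\beta\colon B=D\amalg\coprod_{u\in P}F_u\Theta\longrightarrow\cE .
\]
Explicitly, $B_p=D_p\times\Theta_{U_p}$ with $U_p=\{u\mid u\leq p\}$. The
transition functors are induced by those of $D$ and the inclusions
$U_p\subset U_{p'}$. Put $\phi=\lambda\beta\colon B\to\cC$. Each $\phi_p$
is as in Notation \ref{not:B}. So Lemmas \ref{lem:model} and
\ref{lem:monoidal} make $\bQ_p=\widehat{B_p}$ an object of $\CSMMC$, with
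an equivalence of $\infty$-categories
$\overline H_p\colon(\bQ_p)_\infty\to\cC_p$.

\emph{Step 2: The Quillen functors.}
By Recollection \ref{rec:univ}(2), the $\bQ_p$ form a pseudofunctor $\bQ$,
and $\beta|P_0\colon B|P_0\to\bM^\flat\subset\bM$ extends to a
pseudonatural transformation $G\colon\bQ|P_0\to\bM$. The functors
$\bQ_{pp'}$ and $G_p$ are symmetric monoidal and preserve colimits. We
check that Lemma \ref{lem:quillen} applies to them.

The functor $\bQ_{pp'}$ sends generating cofibrations to generating
cofibrations, and we take $g=\overline H_{p'}^{-1}\cC_{pp'}$. The functor
$G_p$ sends $(u,[\bullet])$ to the Reedy cofibrant object
$\bM_{up}R_u^\bullet$, and it sends $D_p$ into $\bM_p^\flat$. By (b), it
sends each generating cofibration to a pushout-product of $k\geq1$
cofibrations, tensored with an object of $\bM_p^\flat$. This is a
cofibration, and we take $g=e_p^{-1}$.

\emph{Step 3: Comparison with $\cC$.}
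By Step 2, we have maps of diagrams
\[
B\to\bQ^\natural\leftarrow\bQ^\flat,\qquad
G\colon\bQ^\natural|P_0\to\bM^\flat,
\]
where $G$ and the transition functors of $\bQ^\natural$ preserve weak
equivalences. By cofibrant replacement, $\bQ^\flat\to\bQ^\natural$ induces
an equivalence of localizations. We thus obtain a map
$y\colon B\to\bQ_\infty$ of diagrams in $\SMCAT$, with
$eG_\infty y\simeq\phi$ over $P_0$. Extend $y$ and $\phi$ to maps
\[
\bQ_\infty\xleftarrow{\ y_!\ }\PSh(B)\xrightarrow{\ \phi_!\ }\cC
\]
of diagrams in $\PrSM$. By Recollection \ref{rec:univ}(2), we have
$eG_\infty y_!\simeq\phi_!$ over $P_0$.

For each $p$, the underlying functors satisfy
$\overline H_p(y_p)_!\simeq(\phi_p)_!$. So $y_!$ and $\phi_!$ are
objectwise localizations at the same morphisms. Recollection
\ref{rec:univ}(1) gives an equivalence $h\colon\bQ_\infty\to\cC$ of
diagrams of symmetric monoidal $\infty$-categories with
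$hy_!\simeq\phi_!$. Over $P_0$ we have $eG_\infty y_!\simeq hy_!$, and the
same universal property gives $eG_\infty\simeq h|P_0$.

\emph{Step 4: Strictification.}
Apply Lemma \ref{lem:strict}, and transport the model structures along
$\epsilon$. We get a functor $\bQ'\colon P\to\CSMMC$ and a natural
transformation $G'\colon\bQ'|P_0\to\bM$ with
$eG'_\infty\simeq(h\epsilon_\infty)|P_0$. The lift
$(\bQ',h\epsilon_\infty)$ and the map $G'$ solve the extension problem.
\end{proof}

\section{Variations of the main theorem}\label{sec:var}

The proof adapts to the other common conventions on model categories. We
do not treat the enriched, semi-model, or non-symmetric variants
considered in \cite[Section 6]{Ara26}.

\begin{thm}\label{thm:var}
Proposition \ref{prop:extension} and Theorem \ref{thm:main} remain true if
Muro's unit axiom is replaced by Hovey's unit axiom, or by cofibrancy of
the unit. Under each of the three conventions, one may also restrict to
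model categories that are tractable, left proper, or both.
\end{thm}

\begin{proof}
For the given model categories $\bM_p$, we used only Hovey's axiom. The
model categories $\bQ'_p$ that we constructed are tractable and left
proper, and they satisfy Muro's axiom. This covers everything except
cofibrant units.

In that case, add the maps $\emptyset\to d$, for $d\in D$, to the set $I$.
This makes the unit cofibrant. The enlarged set still consists of
monomorphisms, has the stability properties in (b), and satisfies (c). The
right lifting property for it is stronger than before. So the proofs in
Subsection \ref{subsec:presheaves} apply unchanged. In Step 2, the functor
$G_p$ sends the new maps to cofibrations, because every object of
$\bM_p^\flat$ is now cofibrant.
\end{proof}

In particular, the application to Hovey's 10th problem given in
\cite{Ara26} holds under Hovey's own definition, with a bound on the
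length of the zig-zag.

\begin{cor}
Let $\bM$ and $\bN$ be combinatorial symmetric monoidal model categories
in Hovey's sense. Every equivalence $\bM_\infty\simeq\bN_\infty$ in
$\PrSM$ is induced by a zig-zag
\[
\bM\leftarrow\bQ_1\to\bQ_3\leftarrow\bQ_2\to\bN
\]
of symmetric monoidal left Quillen equivalences. For every $\bM$, there is
such a zig-zag with $\bN$ simplicial.
\end{cor}

\begin{proof}
Solve the extension problem with $P=\{1<3>2\}$, $P_0=\{1,2\}$, and $\cC$
constant. For the last assertion, \cite[Theorem 1.1]{NS17} provides a
simplicial combinatorial symmetric monoidal model category $\bN$ with
$\bN_\infty\simeq\bM_\infty$.
\end{proof}

\end{document}
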